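\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\Idl}{Idl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\sse}{\sqsubseteq}
\newcommand{\spe}{\sqsupseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Compactifications and Polish spaces as minimal-limit sets]
{Compactifications and Polish Spaces as Minimal-Limit Sets Induced by Dyadic Subbases}
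\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{domain theory, dyadic subbase, compactification, Polish space, dimension}

\begin{abstract}
Tsuiki and Tsukamoto showed that a compact space with a proper dyadic subbase $S$ is the minimal-limit set of a subdomain $D_S$ of $\{0,1,\bot\}^\omega$, and a retract of its set of limit elements. We extend this theorem to non-compact spaces. We determine exactly which compactifications of a separable metrizable space $X$ occur as the minimal-limit set of some $D_S$. One of them is always obtained from a strongly proper subbase of degree $\dim X$, which solves a problem of Tsukamoto. For every proper $S$, the space $X$ itself is the minimal-limit set of a subdomain of $D_S$ if and only if it is Polish. We also settle the question of the admissibility of $D_S$.
\end{abstract}

\maketitle

\section{Introduction}

A dyadic subbase $S$ of a space $X$ is a subbase made of a sequence of pairs of mutually exterior open sets. It assigns to each point a sequence over $\T=\{0,1,\bot\}$, whose $n$-th entry tells on which side of the $n$-th pair the point lies and is $\bot$ on the common boundary \cite{Ts04b}. From the prefixes of these sequences, Tsuiki and Tsukamoto \cite{TT} built a domain $D_S$ and a bounded complete domain $\wh D_S$. Their main theorem concerns a proper dyadic subbase of a separable metrizable space $X$. It says that $X$ is embedded in the set $M_S$ of minimal limit elements of these domains, and that if $X$ is compact, then $X$ is all of $M_S$ and is a retract of the set $L(D_S)$ of limit elements.

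Much less is known without compactness. The set $M_S$ need not be Hausdorff, even for a punctured square \cite[Example 6.6]{TT}. The domain $D_S$ is bounded complete under every enumeration of a proper $S$ exactly when $S$ is strongly proper \cite{TT2}. Tsukamoto \cite{Tk} constructed strongly proper subbases for locally compact spaces and left their existence for all separable metrizable spaces as an open problem. Ohta, Tsuiki, S.~Yamada and K.~Yamada \cite{OTY,OTY2} constructed proper subbases whose codes contain at most $\dim X$ bottoms, but their theorems provide neither strong properness nor a Hausdorff $M_S$.

Since $L(D_S)$ is compact, a retraction theorem for a non-compact $X$ must either enlarge the space or shrink the domain. In this paper, we find the exact range of both possibilities.

For the first, we show that every separable metrizable space $X$ has a strongly proper dyadic subbase $S$ with the following properties, however it is enumerated (Theorem \ref{t:main}).
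(1) $D_S=\wh D_S$.
(2) $M_S$ is a metrizable compactification of $X$ and a retract of $L(D_S)$.
(3) The degree of $S$, the height of $L(D_S)$ and the dimension of $M_S$ all take the least possible value, $\dim X$.
In particular, Tsukamoto's problem has a positive answer. This result comes from a classification (Theorem \ref{t:class}). A metrizable compactification $Y$ of $X$ is $M_S$ for a strongly proper $S$ if and only if
\[
\dim (Y\setminus \cl_Y X^{(j)})<j\qquad\text{for all } j\geq 1,
\]
where $X^{(j)}$ is the $j$-th derived set. It is $M_S$ for a proper $S$ if and only if the inequality holds for $j=1$. Thus, if $X$ has no isolated points, all of its metrizable compactifications occur.

For the second, we show that, given any proper $S$, the space $X$ is the minimal-limit set of a subdomain of $D_S$, and a retract of its set of limit elements, if and only if $X$ is Polish (Theorem \ref{t:polish}). Necessity follows from the work of de Brecht \cite{dB}, who characterized the spaces of limit elements of abstract domains. The new point is that the domain can be found inside the given $D_S$. A bounded complete version holds when $S$ has finite degree or $M_S$ is Hausdorff, and fails in general.

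Section 2 collects what we need about proper and strongly proper subbases. Section 3, on which the later sections do not depend, answers a question left open in \cite[Section 4]{TT}: the representations in $D_S$ are admissible for regular spaces, but not for all Hausdorff spaces. Section 4 contains the main construction. We treat compactifications in Section 5, Polish spaces in Section 6, and dimension in Section 7.

\medbreak
\noindent{\bf Preliminaries and Notations:}

{\bf Bottomed Sequences:}
We put $\two=\{0,1\}$, order $\T$ by $\bot\sse0$ and $\bot\sse1$, and order $\T^\omega$ coordinatewise. For $p\in\T^\omega$, let $\dom(p)=\{i:p(i)\ne\bot\}$. The set of sequences with finite domain is $\T^*$, and the length $|e|$ of $e\in\T^*$ is the least $n$ with $\dom(e)\subseteq\{0,\dots,n-1\}$. The prefix $p|_n$ agrees with $p$ below $n$ and is $\bot$ from $n$ on. Sequences are {\em compatible} if they have an upper bound in $\T^\omega$. We write $\up A$ for the upward closure of $A$. The sets $\up e$ $(e\in\T^*)$ form a base of the topology of $\T^\omega$.

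\medbreak
{\bf Topology:}
The letters $X$ and $Y$ denote non-empty second-countable Hausdorff spaces, so regular means separable metrizable. We write $X'$ for the set of non-isolated points of $X$, and put $X^{(0)}=X$ and $X^{(j+1)}=(X^{(j)})'$. We use the following classical facts about separable metrizable spaces, for which $\dim=\ind$ and $\dim\emptyset=-1$ \cite[Chapter 1]{En}.
\begin{itemize}
\item[(D1)] Dimension is monotone under subspaces. A countable union of closed subsets of dimension $\le k$ has dimension $\le k$, and so does a union of $k+1$ subsets of dimension $\le0$.
\item[(D2)] Let $j\ge1$ and $\dim C<j$. Any $j$ pairs of disjoint closed subsets of $C$ can be enlarged to $j$ pairs of disjoint closed subsets whose $2j$ members cover $C$. (The theorem on partitions gives open sets with this property. Shrink them to a closed cover and add the given sets.)
\item[(D3)] Every such space has a metrizable compactification of the same dimension.
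\end{itemize}

\medbreak
{\bf Domain Theory:}
A {\em domain} is an $\omega$-algebraic pointed dcpo $D$ with the Scott topology. Its sets of compact and of non-compact (limit) elements are $K(D)$ and $L(D)$. If each element of $L(D)$ is above a minimal one, then $\min(L(D))$ is called the {\em minimal-limit set} of $D$ \cite{Ts04a}.

For $\bot^\omega\in K\subseteq\T^*$, we identify the ideal completion $\Idl(K)$ with the set of least upper bounds in $\T^\omega$ of increasing sequences in $K$, and call it a {\em subdomain} of $\T^\omega$. Its order, directed suprema and topology are those inherited from $\T^\omega$. Its limit elements are its elements with infinite domain.

\medbreak
{\bf Domain Representation:}
A {\em domain representation} of $X$ is a triple $(D,D^R,\mu)$ with $D^R\subseteq D$ and $\mu:D^R\to X$ a quotient map. It is {\em admissible} if, for every dense subset $E^R$ of a domain $E$ and every continuous $\nu:E^R\to X$, some continuous $\phi:E\to D$ satisfies $\phi(E^R)\subseteq D^R$ and $\mu\circ\phi=\nu$ on $E^R$.

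\section{Proper and strongly proper dyadic subbases}

Let $S=\{S_{i,a}:i\in\N,\ a\in\two\}$ be a subbase of $X$ with $S_{i,0}\cap S_{i,1}=\emptyset$ for all $i$, and put $S_{i,\bot}=X\setminus(S_{i,0}\cup S_{i,1})$. For a finite set $F\subseteq\N$, $\sigma\in\T^F$ and $e\in\T^*$, we write
\begin{align*}
S[\sigma]&=\bigcap_{i\in F}S_{i,\sigma(i)}, &
S_{F,\bot}&=\bigcap_{i\in F}S_{i,\bot},\\
S(e)&=\bigcap_{i\in\dom(e)}S_{i,e(i)}, &
\bar S(e)&=\bigcap_{i\in\dom(e)}(S_{i,e(i)}\cup S_{i,\bot}).
\end{align*}
The code $\tilde x=\varphi_S(x)\in\T^\omega$ of $x$ is defined by $x\in S_{i,\tilde x(i)}$, and $\wt X=\varphi_S(X)$. Thus $x\in S(e)$ means $e\sse\tilde x$, and $x\in\bar S(e)$ means that $e$ and $\tilde x$ are compatible.

\begin{defi}[\cite{Ts04b,TT2}]
$S$ is a {\em dyadic subbase} if $S_{i,0}$ and $S_{i,1}$ are the exteriors of each other for all $i$. A dyadic subbase is {\em proper} if
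\[
\cl S[\sigma]=\bigcap_{i\in F}\cl S_{i,\sigma(i)}
\]
for all finite $F$ and all $\sigma\in\two^F$, and {\em strongly proper} if this holds for all $\sigma\in\T^F$. It is {\em independent} if $S(e)\neq\emptyset$ for all $e\in\T^*$. Its {\em degree} is $\deg S=\sup\{|F|:S_{F,\bot}\ne\emptyset\}\in\N\cup\{\infty\}$.
\end{defi}

The domains of \cite{TT} are $D_S=\Idl(K_S)$ and $\wh D_S=\Idl(\wh K_S)$, where
\[
K_S=\{p|_m:p\in\wt X,\ m\in\N\},\qquad \wh K_S=\{p|_m:p\in\up\wt X,\ m\in\N\}.
\]
The set $\wh K_S$ is closed under joins of compatible elements. Indeed, if $e=q|_{n}$ with $q\in\up\wt X$, and $d$ is compatible with $e$ and has length $\le n$, then $d\sqcup e=(d\sqcup q)|_n$.

We rely on the following results of \cite{TT}. Its main theorem consists of the last assertion of (3) and the first assertion of (4).

\begin{thm}[Tsuiki and Tsukamoto]\label{t:TT}
Let $S$ be a dyadic subbase of $X$ and $D\in\{D_S,\wh D_S\}$.
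\begin{enumerate}
\item $\varphi_S$ embeds $X$ in $L(\T^\omega)$, and $(\T^\omega,\wt X,\varphi_S^{-1})$ is admissible. Every prefix of an element of $D$ is in $K(D)$.
\item If $S$ is proper, then $S(e)\ne\emptyset$ for all $e\in\wh K_S$, and distinct points have incompatible codes. Hence $\rho_S(p)=x$ for $p\spe\tilde x$ defines a map $\rho_S:\up\wt X\to X$.
\item If $S$ is proper and $X$ is regular, then $\rho_S$ is continuous, each element of $K_S$ has finitely many immediate successors in $K_S$, and $D$ has a compact minimal-limit set. If $p\in L(D)$ is compatible with $\tilde x$, then $p\spe\tilde x$.
\item If $S$ is proper and $X$ is compact, then $\wt X$ is the minimal-limit set of $D$, and $\rho_S$ retracts $L(D)$ onto $X$. Moreover, $\ind L(\wh D_S)=\hgt L(\wh D_S)=\deg S$, where the height is the supremum of the numbers $n$ for which there is a chain with $n+1$ elements.
\end{enumerate}
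\end{thm}

Both kinds of properness can be tested on the sets $S_{F,\bot}$.

\begin{lem}\label{l:crit}
Let $S$ be a subbase made of pairs of disjoint open sets. It is a proper (resp.\ strongly proper) dyadic subbase if and only if $S_{F,\bot}\subseteq\cl S[\sigma]$ for all finite $F$ and all $\sigma\in\two^F$ (resp.\ $\sigma\in\T^F$).
\end{lem}
\begin{proof}
The condition is necessary because $S_{i,\bot}\subseteq\cl S_{i,c}$ for all $c\in\T$. Conversely, the case $F=\{i\}$ gives $\cl S_{i,a}=X\setminus S_{i,1-a}$, so $S$ is a dyadic subbase. Let $x\in\bigcap_{i\in F}\cl S_{i,\sigma(i)}$ and $G=\{i\in F:\tilde x(i)=\bot\}$. Then $x\in\cl S[\sigma|_G]$, and $S[\sigma|_{F\setminus G}]$ is an open neighbourhood of $x$. Hence $x\in\cl S[\sigma]$.
\end{proof}

\begin{lem}\label{l:rank}
Let $S$ be a dyadic subbase of $X$ and $F\neq\emptyset$ a finite set.
\begin{enumerate}
\item $S_{F,\bot}\subseteq X'$.
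\item If $S$ is strongly proper, then $S_{F,\bot}\subseteq X^{(|F|)}$.
\item If $S$ is strongly proper, then $D_S=\wh D_S$ (cf.\ \cite{TT2}).
\end{enumerate}
\end{lem}
\begin{proof}
(1) An isolated point lies on no boundary.

(2) Let $x\in S_{F,\bot}$ and $i\in F$. The set $S_{F\setminus\{i\},\bot}\cap S_{i,0}$ does not contain $x$ but has $x$ in its closure. By induction on $|F|$, it is contained in $X^{(|F|-1)}$.

(3) If $p\spe\tilde x$, then $x\in\bigcap_{i<m}\cl S_{i,p(i)}$. So $\bigcap_{i<m}S_{i,p(i)}\ne\emptyset$, and $p|_m\in K_S$.
\end{proof}

\begin{lem}\label{l:M}
Let $S$ be a proper dyadic subbase of a regular space $X$.
\begin{enumerate}
\item For $p\in L(D_S)$ and $m\in\N$, there is $x\in X$ with $\tilde x|_m=p|_m$.
\item $\min(L(D_S))=\min(L(\wh D_S))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may increase $m$ so that $p(m-1)\ne\bot$. Then $p|_m=\tilde x|_l$ for some $x$ and $l$, and necessarily $l\ge m$.

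(2) Let $p\in L(\wh D_S)$. As in (1), for each $m$ there is $x$ with $\tilde x|_m\sse p$. By K\"onig's lemma, there is $q\sse p$ such that, for each $m$, some code agrees with $q$ below $m$. Thus $q\in D_S$. If $q$ were in $\T^*$, then cutting these codes after their next digit would give infinitely many immediate successors of $q$ in $K_S$. Hence $q\in L(D_S)$. So every element of $L(\wh D_S)$ is above an element of its subset $L(D_S)$, and the minimal elements coincide.
\end{proof}

We denote this common minimal-limit set by $M_S$. It is compact and contains $\wt X$ as a dense subset. The next lemma is due to Tsuiki \cite{Ts02}, and we include a proof.

\begin{lem}\label{l:dim}
If each element of a metrizable subspace $M$ of $\T^\omega$ has at most $k$ bottoms, then $\dim M\le k$.
\end{lem}
\begin{proof}
Let $M_j$ be the set of elements of $M$ with exactly $j$ bottoms. For $|F|=j$, the elements of $M_j$ that are $\bot$ on $F$ form a closed subset of $M_j$ which embeds in $\two^\omega$. By (D1), $\dim M_j\le0$, and hence $\dim M\le k$.
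\end{proof}

\section{Admissibility of domain representations in $D_S$}

The proof of admissibility for $\wh D_S$ in \cite{TT} uses joins, which may be missing from $D_S$. For a regular space, we can arrange that only suprema of chains are needed. The comparison of radii in the following proof is the usual argument for the monotone normality of metric spaces.

\begin{lem}\label{l:chain}
Let $S$ be a dyadic subbase of a regular space $X$. There is a family $\mathcal V$ of pairs $(U,e)$, with $U$ open, $e\in K_S$ and $\cl U\subseteq S(e)$, such that the following hold.
\begin{enumerate}
\item If $(U,e),(U',e')\in\mathcal V$ and $U\cap U'\ne\emptyset$, then $e$ and $e'$ are comparable.
\item For $x\in X$ and $m\in\N$, there is $(U,e)\in\mathcal V$ with $x\in U$ and $\tilde x|_m\sse e$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a metric. We construct families $\mathcal V_n$ of such pairs, each indexing a locally finite open cover of $X$, and let $\mathcal V$ be their union.

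Suppose that $\mathcal W=\bigcup_{l<n}\mathcal V_l$ is given. The function
\[
y\mapsto\max\bigl(\{n\}\cup\{|e|:(U,e)\in\mathcal W,\ y\in\cl U\}\bigr)
\]
is locally bounded, so a partition of unity gives a continuous majorant $h$. Put $g(y)=\tilde y|_{\lceil h(y)\rceil}\in K_S$. As $\lceil h\rceil$ is lower semicontinuous, $g(z)\spe g(y)$ for all $z$ near $y$. Choose $0<r(y)\le2^{-n}$ so that this holds on the open ball $B(y,2r(y))$, and so that $B(y,r(y))$ meets a set $U$ from $\mathcal W$ only if $y\in\cl U$. Take a locally finite open refinement of $\{B(y,r(y)):y\in X\}$. For each of its members $U$, choose $y$ with $U\subseteq B(y,r(y))$ and put $(U,g(y))$ into $\mathcal V_n$. Then $\cl U\subseteq B(y,2r(y))\subseteq S(g(y))$.

To prove (1), let $(U,g(y))\in\mathcal V_n$ and $U\cap U'\neq\emptyset$. If $(U',g(z))\in\mathcal V_n$, we may assume $r(z)\le r(y)$. Then $z\in B(y,2r(y))$, so $g(y)\sse g(z)$. If $(U',e')\in\mathcal W$, then $y\in\cl U'\subseteq S(e')$ and $|e'|\le h(y)$, so $e'\sse g(y)$.

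For (2), take $n\ge m$ with $B(x,2^{-n})\subseteq S(\tilde x|_m)$, and $(U,g(y))\in\mathcal V_n$ with $x\in U$. Then $y\in S(\tilde x|_m)$ and $h(y)\ge m$.
\end{proof}

\begin{thm}\label{t:adm}
For every dyadic subbase $S$ of a regular space $X$, the representation $(D_S,\wt X,\varphi_S^{-1})$ is admissible. If $S$ is proper, then so is $(D_S,D_S\cap\up\wt X,\rho_S)$.
\end{thm}
\begin{proof}
Let $E^R$ be dense in a domain $E$ and let $\nu:E^R\to X$ be continuous. For $b\in K(E)$, define
\[
\phi(b)=\bigsqcup\{e:(U,e)\in\mathcal V,\ \nu(\up b\cap E^R)\subseteq U\}.
\]
Since $\up b\cap E^R\neq\emptyset$, this is the supremum of a possibly empty chain in $K_S$, so it lies in $D_S$. The map $\phi$ is monotone and hence extends continuously to $E$. For $t\in E^R$ and $x=\nu(t)$, the continuity of $\nu$ and Lemma \ref{l:chain}(2) give
$\phi(t)=\bigsqcup\{e:(U,e)\in\mathcal V,\ x\in U\}=\tilde x$.
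This proves both assertions.
\end{proof}

Regularity cannot be dropped, even for proper subbases.

\begin{exa}
Let $X$ consist of points $s$, $t_n$ and $w_{n,k,\tau}$ for $n,k\in\N$ and $\tau\in\two^3$. The $n$-th column consists of $t_n$ and all $w_{n,k,\tau}$. Define the first three pairs of $S$ by letting the codes of $s$, $t_n$ and $w_{n,k,\tau}$ begin with $\bot0\bot$, $\bot\bot0$ and $\tau$, respectively. The other pairs are $(C,X\setminus C)$, where $C$ runs over the columns and the singletons $\{w_{n,k,\tau}\}$. The topology generated by $S$ is Hausdorff. We have $\lim_n w_{n,0,\tau}=s$ if $\tau(1)=0$, and $\lim_k w_{n,k,\tau}=t_n$ if $\tau(2)=0$. So $S$ is proper by Lemma \ref{l:crit}, and $\wt X$ is dense in $\wh D_S$.

If $(D_S,\wt X,\varphi_S^{-1})$ were admissible, some continuous $\phi:\wh D_S\to D_S$ would fix $\wt X$ pointwise. Take $m$ with $\phi(\tilde s|_m)(1)=0$. Take $n$ such that the $n$-th column meets none of the sets $C$ used in the first $m$ pairs, and $l$ with $\phi(\tilde t_n|_l)(2)=0$. For large $k$, the codes of $w_{n,k,000}$ and $w_{n,k,100}$ are above both $\tilde s|_m$ and $\tilde t_n|_l$, and hence above their join $e\in\wh K_S$. Thus $\phi(e)|_3=\bot00$. This is impossible because $\bot00\notin K_S$.
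\end{exa}

\section{Dyadic subbases of compactifications}

Restricting a dyadic subbase to a dense subspace may change its domain, because the subspace may miss an intersection of boundaries. The following condition excludes this.

\begin{defi}
Let $R$ be a dyadic subbase of $Y$. A subspace $X$ is {\em $R$-dense} if $X\cap R_{F,\bot}$ is dense in $R_{F,\bot}$ for every finite $F$, including $F=\emptyset$. The {\em trace} of $R$ on $X$ is the family $\{X\cap R_{i,a}\}$.
\end{defi}

\begin{lem}\label{l:trace}
Let $R$ be a proper dyadic subbase of $Y$, and let $S$ be its trace on an $R$-dense subspace $X$. Then $S$ is a proper dyadic subbase with $D_S=D_R$, $\wh D_S=\wh D_R$ and $\deg S=\deg R$. If $R$ is strongly proper or independent, then so is $S$.
\end{lem}
\begin{proof}
The set $R[\sigma]$ is open in $R_{G,\bot}$ for $G=\sigma^{-1}(\bot)$. Therefore $S[\sigma]=X\cap R[\sigma]$ is dense in $R[\sigma]$, and the conditions of Lemma \ref{l:crit} pass from $R$ to $S$. Moreover, $S[\sigma]=\emptyset$ if and only if $R[\sigma]=\emptyset$. The two domains, the degree and independence depend only on which of these sets are empty.
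\end{proof}

The constructions in \cite{OTY,Tk} fix the $n$-th pair at the $n$-th step. We instead keep all pairs incomplete and let their two sides grow. Wherever finitely many boundaries might still meet, we either force them apart or reserve points of $X$ for all the required patterns.

\begin{prop}\label{p:constr}
Let $Y$ be a metrizable compactification of $X$. Let $X=Z_0\supseteq Z_1\supseteq\cdots$ be sets such that $Z_1\subseteq X'$ and $\dim(Y\setminus\cl_YZ_j)<j$ for all $j\ge1$. Then $Y$ has a proper dyadic subbase $R$ with the following properties.
\begin{enumerate}
\item $X$ is $R$-dense, and $R_{F,\bot}\subseteq\cl_YZ_{|F|}$ for every finite $F$.
\item If, for all $j$, every point of $Z_{j+1}$ is an accumulation point of $Z_j$, then $R$ is strongly proper.
\item If $X'=X$, then $R$ is independent.
\end{enumerate}
\end{prop}
\begin{proof}
Closures and interiors are taken in $Y$. For a finite $F\ne\emptyset$, let $\Sigma_F$ be the set of all $\sigma\in\T^F$ that are not constantly $\bot$ if the hypothesis of (2) holds, and let $\Sigma_F=\two^F$ otherwise. Write $b(\sigma)$ for the number of bottoms in $\sigma$. In both cases we have the following.
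\begin{itemize}
\item[$(*)$] If an open set $W$ meets $Z_{|F|}$, then $W\cap Z_{b(\sigma)}$ is infinite for all $\sigma\in\Sigma_F$.
\end{itemize}

At each stage of the construction we have a number $n$ and closed sets $A_{i,c}\subseteq Y$ for $i<n$ and $c\in\T$. A point is called {\em pinned} if it lies in some $A_{i,\bot}$. We maintain the following conditions.
\begin{itemize}
\item[(A1)] For each $i$, the sets $A_{i,0}$, $A_{i,1}$, $A_{i,\bot}$ are pairwise disjoint, and $A_{i,\bot}$ is finite.
\item[(A2)] A point that lies in $A_{i,\bot}$ for exactly $j\ge1$ indices $i$ belongs to $Z_j$.
\item[(A3)] If $X'=X$, then $\bigcap_{i<n}A_{i,\tau(i)}\ne\emptyset$ for all $\tau\in\two^n$.
\end{itemize}
We start with $n=0$, and neither $n$ nor any of the sets ever decreases. To {\em thicken} means to replace all the sets $A_{i,0}$ and $A_{i,1}$ by closed neighbourhoods so that (A1) still holds. This is possible by normality.

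Fix a countable base of $Y$. A {\em task} is a pair $(U,V)$ or a triple $(U,V,F)$, where $U$ and $V$ are in the base, $\cl U\subseteq V$, and $F\subseteq\N$ is finite and non-empty. We run through a list in which each task occurs infinitely often. Before each task we make a preparation. First, for each $i<n$, we add to $A_{i,0}$ the pinned points that are in none of the three sets $A_{i,c}$. Then we thicken.

\smallskip
{\em The task $(U,V,F)$.} We skip it unless $\max F<n$. Consider the open set
\[
W=V\setminus\bigcup_{i\in F}(A_{i,0}\cup A_{i,1}).
\]
By the preparation, a pinned point of $W$ lies in $A_{i,\bot}$ for all $i\in F$, and so it belongs to $Z_{|F|}$.

{\em Case 1: $W$ meets $Z_{|F|}$.} Choose $x\in W\cap Z_{|F|}$ and add it to $A_{i,\bot}$ for all $i\in F$. This changes nothing if $x$ is already pinned. Next, by $(*)$, choose distinct unpinned points $x_\sigma\in W\cap Z_{b(\sigma)}$ for $\sigma\in\Sigma_F$, and add $x_\sigma$ to $A_{i,\sigma(i)}$ for all $i\in F$. Conditions (A1)--(A3) are preserved.

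{\em Case 2: $W$ does not meet $Z_{|F|}$.} Then $W$ contains no pinned point. It is also disjoint from $\cl Z_{|F|}$, so $\dim W<|F|$. Thicken once more, keeping $W$ as it was defined. The compact set
\[
C=\cl U\setminus\bigcup_{i\in F}(\inte A_{i,0}\cup\inte A_{i,1})
\]
is now contained in $W$. By (D2), there are closed sets $B_{i,a}$ $(i\in F,\ a\in\two)$ with union $C$ such that $C\cap A_{i,a}\subseteq B_{i,a}$ and $B_{i,0}\cap B_{i,1}=\emptyset$. The set $B_{i,a}$ misses $A_{i,1-a}$ and $A_{i,\bot}$, so we may add it to $A_{i,a}$. After this,
\begin{equation}\label{e:kill}
U\subseteq\bigcup_{i\in F}(A_{i,0}\cup A_{i,1}).
\end{equation}

\smallskip
{\em The task $(U,V)$.} Put $C_0=\cl U$ and $C_1=Y\setminus V$. We introduce the index $n$, with $A_{n,\bot}=\emptyset$, so that
\begin{itemize}
\item[$(**)$] for all $y_0\in C_0$ and $y_1\in C_1$, there are $i\le n$ and $a\in\two$ with $y_0\in A_{i,a}$ and $y_1\in A_{i,1-a}$.
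\end{itemize}
If $X'\ne X$, we simply put $A_{n,a}=C_a$.

If $X'=X$, we must also preserve (A3). As in \cite{OTY}, we modify the new pair inside the cells that it would fail to split. For $\tau\in\two^n$, let
\[
O_\tau=\bigcap_{i<n}\inte A_{i,\tau(i)},\qquad N_\tau=Y\setminus\bigcup_{i<n}A_{i,1-\tau(i)}.
\]
These sets are open, and $\emptyset\ne O_\tau\subseteq N_\tau$ by (A3) and the preparation. Let $O$ be the union of those $O_\tau$ for which $N_\tau\subseteq C_0$ or $N_\tau\subseteq C_1$. For all $\tau$ and $a$, the open set $N_\tau\setminus(C_{1-a}\setminus O)$ is non-empty, since it contains $O_\tau$ when $N_\tau\subseteq C_{1-a}$. As $Y$ has no isolated points, we can choose distinct unpinned points $w_{\tau,a}$ in these sets. Add $w_{\tau,a}$ to $A_{i,\tau(i)}$ for all $i<n$, and put
\[
A_{n,a}=(C_a\setminus O)\cup\{w_{\tau,a}:\tau\in\two^n\}.
\]
Then (A1)--(A3) hold for $n+1$. If $y_0,y_1\notin O$, then $(**)$ holds with $i=n$. Otherwise some $y_a$ lies in one of the sets $O_\tau$ that make up $O$. Then $N_\tau\subseteq C_a$, so $y_{1-a}\notin N_\tau$, and $(**)$ holds with some $i<n$.

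\smallskip
{\em The limit.} For $a\in\two$, let $R_{i,a}$ be the union of the sets $A_{i,a}$ over all stages. The sets $R_{i,0}$ and $R_{i,1}$ are disjoint, and they are open because we thicken infinitely often. By (A1), $A_{i,\bot}\subseteq R_{i,\bot}$ at every stage. By $(**)$, $R$ generates a Hausdorff topology. It is coarser than the compact topology of $Y$ and hence equal to it.

Let $F\ne\emptyset$ and $y\in R_{F,\bot}$, and let $V$ be a basic neighbourhood of $y$. Choose a basic set $U$ with $y\in U$ and $\cl U\subseteq V$. The task $(U,V,F)$ was carried out at some stage, and \eqref{e:kill} rules out Case 2. By Case 1, $V$ meets $Z_{|F|}\cap R_{F,\bot}$ and meets $R[\sigma]$ for every $\sigma\in\Sigma_F$. The first fact gives (1). By Lemma \ref{l:crit}, the second shows that $R$ is a proper dyadic subbase and gives (2). Finally, (3) follows from (A3).
\end{proof}

\section{Compactifications as minimal-limit sets}

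If $M_S$ is Hausdorff, then it is a metrizable compactification of $X$, being compact and second-countable. We now determine which compactifications arise in this way.

\begin{defi}
A proper dyadic subbase $S$ of $X$ {\em realizes} a metrizable compactification $Y$ of $X$ if $\varphi_S$ extends to a homeomorphism from $Y$ onto $M_S$.
\end{defi}

\begin{prop}\label{p:real}
$S$ realizes $Y$ if and only if $S$ is the trace of a proper dyadic subbase $R$ of $Y$ for which $X$ is $R$-dense. In this case the following hold.
\begin{enumerate}
\item $Y$ is a retract of $L(D_S)$ and of $L(\wh D_S)$.
\item $\ind L(\wh D_S)=\hgt L(\wh D_S)=\deg S\ge\dim Y$.
\item Every subbase obtained by permuting the pairs of $S$ realizes $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $R$ exists. By Lemma \ref{l:trace}, $S$ and $R$ have the same domains and degree. Theorem \ref{t:TT}(4), applied to $R$, shows that $\varphi_R$ is a homeomorphism onto $M_S$. It also gives (1) and the equalities in (2). The inequality in (2) follows from Lemma \ref{l:dim}. The conditions on $R$ are invariant under permutations, which gives (3).

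Conversely, identify $Y$ with $M_S$ and $X$ with $\wt X$, and put $R_{i,a}=\{p\in M_S:p(i)=a\}$. This is a subbase of $Y$ with trace $S$. By Lemma \ref{l:M}(1), each $p\in R_{F,\bot}$ is a limit of codes of points of $S_{F,\bot}$. Thus, for $\sigma\in\two^F$,
\[
R_{F,\bot}=\cl_YS_{F,\bot}\subseteq\cl_YS[\sigma]\subseteq\cl_YR[\sigma].
\]
So $R$ is a proper dyadic subbase by Lemma \ref{l:crit}, and $X$ is $R$-dense.
\end{proof}

\begin{thm}\label{t:class}
Let $Y$ be a metrizable compactification of $X$.
\begin{enumerate}
\item $Y$ is realized by a proper dyadic subbase of $X$ if and only if
\[\dim(Y\setminus\cl_YX')\le0.\]
\item $Y$ is realized by a strongly proper dyadic subbase of $X$ if and only if
\[\dim(Y\setminus\cl_YX^{(j)})<j\qquad\text{for all }j\ge1.\]
\end{enumerate}
In both cases the subbase can be chosen to have the least possible degree, $\dim Y$, and at the same time to be independent if $X$ has no isolated points.
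\end{thm}
\begin{proof}
Suppose that $S$ realizes $Y$, and take $R$ as in Proposition \ref{p:real}. Then $R_{F,\bot}=\cl_YS_{F,\bot}$. By Lemma \ref{l:rank}, $\varphi_R(y)$ has no bottom if $y\notin\cl_YX'$. If $S$ is strongly proper, it has fewer than $j$ bottoms if $y\notin\cl_YX^{(j)}$. Lemma \ref{l:dim} gives the inequalities.

For the converse, put $Z_0=X$, and $Z_j=\emptyset$ for $j>\dim Y$. For $1\le j\le\dim Y$, put $Z_j=X'$ in case (1) and $Z_j=X^{(j)}$ in case (2). Proposition \ref{p:constr} gives a proper dyadic subbase $R$ of $Y$ with $\deg R\le\dim Y$ for which $X$ is $R$-dense. It is strongly proper in case (2), and independent if $X'=X$. By Lemma \ref{l:trace} and Proposition \ref{p:real}, its trace is as required.
\end{proof}

\begin{cor}
If $X$ has no isolated points, then every metrizable compactification $Y$ of $X$ is realized by an independent, strongly proper dyadic subbase of degree $\dim Y$. \qed
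\end{cor}

\begin{exa}
For an infinite discrete space, exactly the zero-dimensional metrizable compactifications are realized.

To see that the two conditions of Theorem \ref{t:class} differ, let $(q_n)$ be a dense sequence in $[0,1]^2$, and let $E_n\subseteq(2^{-n-1},2^{-n})$ consist of a strictly decreasing sequence and its limit. Put $X=\bigcup_n\{q_n\}\times E_n$ and $Y=X\cup([0,1]^2\times\{0\})$. Then $Y\setminus\cl_YX'$ is discrete, while $X^{(2)}=\emptyset$ and $\dim Y=2$. So $Y$ is realized by a proper dyadic subbase but by no strongly proper one.
\end{exa}

\section{Polish spaces as minimal-limit sets}

In this section, $S$ is a proper dyadic subbase of a regular space $X$. A subdomain $D$ of $\T^\omega$ has the minimal-limit set $\wt X$ if and only if $\wt X\subseteq L(D)\subseteq\up\wt X$. In that case $\rho_S$ retracts $L(D)$ onto $X$, so every strictly increasing sequence in $K(D)$ denotes a point of $X$.

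\begin{thm}\label{t:polish}
For every proper dyadic subbase $S$ of a regular space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is Polish.
\item $\wt X$ is the minimal-limit set of a subdomain $D\subseteq D_S$.
\item $X$ is a retract of $L(D)$ for some domain $D$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Rightarrow2)$ Fix a complete metric. Call $e\in K_S$ {\em $n$-small} if $|e|\ge n$ and $\diam S(e)\le2^{-n}$. Let $J_n$ be the set of $n$-small elements with no shorter $n$-small prefix. These sets have three properties.
\begin{itemize}
\item[(J1)] Every $\tilde x$ has a prefix in $J_n$.
\item[(J2)] If $e\sse e'$ are both in $J_n$, then $|e|=|e'|$.
\item[(J3)] If $p\in L(\wh D_S)$ is above an element of $J_n$ for infinitely many $n$, then $p\in\up\wt X$.
\end{itemize}
Property (J1) holds because all long prefixes of $\tilde x$ are $n$-small, and (J2) holds because $e'|_{|e|}$ is $n$-small. In (J3), the sets $S(p|_m)$ are non-empty and decreasing, and their diameters tend to $0$. So their closures have a common point $x$. Then $\tilde x$ is compatible with $p$, and $p\spe\tilde x$ by Theorem \ref{t:TT}(3).

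Let $D=\Idl(\{\bot^\omega\}\cup\bigcup_nJ_n)$. By (J1), $\wt X\subseteq L(D)$. By (J2), a strictly increasing sequence in $K(D)$ has only finitely many terms in each $J_n$. Hence its supremum is in $\up\wt X$ by (J3).

$(2\Rightarrow3)$ The retraction is $\rho_S$.

$(3\Rightarrow1)$ We use the following results of \cite{dB}. The space $L(D)$ is quasi-Polish. The set of fixed points of a continuous self-map of it is a $\mathbf\Pi^0_2$ subset, and such a subset is quasi-Polish. A metrizable quasi-Polish space is Polish.
\end{proof}

For compact spaces, Theorem \ref{t:TT}(4) also supplies a bounded complete domain. This extends to Polish spaces under either of two conditions on $S$.

\begin{thm}\label{t:bc}
Let $S$ be a proper dyadic subbase of a Polish space $X$ such that $\deg S<\infty$ or $M_S$ is Hausdorff. Then $\wt X$ is the minimal-limit set of a bounded complete subdomain $D\subseteq\wh D_S$ for which $(D,L(D),\rho_S)$ is admissible.
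\end{thm}
\begin{proof}
It suffices to find $J\subseteq K_S$ such that
\begin{itemize}
\item[(a)] every $\tilde x$ is above infinitely many elements of $J$, and
\item[(b)] every $p\in L(\wh D_S)$ that is above infinitely many elements of $J$ is in $\up\wt X$.
\end{itemize}
Indeed, let $K\subseteq\wh K_S$ be the set of joins of finite compatible subsets of $J$. Then $D=\Idl(K)$ is bounded complete, and $L(D)\subseteq\up\wt X$ by (b). The map $\pi(p)=\bigsqcup\{e\in J:e\sse p\}$ is continuous from $\T^\omega$ to $D$. By (a), $\pi(\tilde x)$ is a limit element below $\tilde x$, so it equals $\tilde x$ by Theorem \ref{t:TT}(3). Thus $\wt X\subseteq L(D)$, and composition with $\pi$ transfers admissibility from $(\T^\omega,\wt X,\varphi_S^{-1})$.

Suppose that $\deg S<\infty$, and let $J=\bigcup_nJ_n$ with $J_n$ as in the previous proof. By (J1) and (J3), we only need to show that no $p$ is above infinitely many elements of one $J_n$. Otherwise, there are $e_0,e_1,\ldots\in J_n$ below $p$ with strictly increasing lengths. After passing to a subsequence, for each $i$ the entry $e_l(i)$ is eventually equal to some $q(i)$. Then $q\sse p$, and $q$ has at most $\deg S$ bottoms. So for some $l$, $e_l$ is $\bot$ wherever $q$ is, and hence $e_l\sse q$. It follows that $e_l\sse e_{l'}$ for all large $l'$, contrary to (J2).

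Suppose that $Y=M_S$ is Hausdorff, and take $R$ as in Proposition \ref{p:real}. As $X$ is Polish, it is the intersection of a decreasing sequence of open sets $G_n\subseteq Y$. Each $G_n$ has a locally finite open cover which can be shrunk to a cover by compact sets. Cover each of these compact sets by finitely many sets $R(e)$, with $e\in K_R=K_S$ and $|e|\ge n$, whose closures lie in the corresponding open set. We obtain $I_n\subseteq K_S$ such that the sets $R(e)$ $(e\in I_n)$ cover $G_n$, and the sets $\bar R(e)$ $(e\in I_n)$ form a point-finite family of subsets of $G_n$. Then $J=\bigcup_nI_n$ satisfies (a).

Let $p$ be as in (b), and take $y\in Y$ with $\varphi_R(y)\sse p$. We have $y\in\bar R(e)$ for all $e\in J$ below $p$. So only finitely many of these $e$ belong to any one $I_n$. Therefore $y\in G_n$ for infinitely many $n$, and $y\in X$.
\end{proof}

Without these conditions the conclusion can fail, even if $S$ is strongly proper.

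\begin{exa}\label{x:ury}
Let $(X,\delta)$ be the Urysohn space \cite{Ur}. It is a complete separable metric space with the following extension property. If $f$ is a real function on a finite subset such that $|f(u)-f(v)|\le\delta(u,v)\le f(u)+f(v)$ for all $u,v$, then some $z\in X$ satisfies $\delta(z,u)=f(u)$ for all $u$ in that subset.

Spheres in $X$ are nowhere dense, so Baire's theorem lets us choose, point by point, a countable dense set with irrational mutual distances. Enumerate without repetition, as $(u_i,r_i)$, the pairs of a point of this set and a radius $2^{-l}$ $(l\in\N)$. Put
\[
S_{i,0}=\{x:\delta(x,u_i)<r_i\},\qquad S_{i,1}=\{x:\delta(x,u_i)>r_i\}.
\]
If $x\in S_{F,\bot}$, then the points $u_i$ $(i\in F)$ are distinct, and irrationality gives $|r_i-r_j|<\delta(u_i,u_j)<r_i+r_j$ for $i\ne j$. For small $\varepsilon>0$, the extension property therefore applies to $f(x)=\varepsilon$ and any choice of $f(u_i)\in\{r_i-\varepsilon,r_i,r_i+\varepsilon\}$. By Lemma \ref{l:crit}, $S$ is strongly proper.

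We show that no bounded complete subdomain $D$ of $\T^\omega$ has the minimal-limit set $\wt X$. Suppose that $D$ does. Let $J$ be the set of $e\in K(D)$ containing the digit $0$, so that the sets $S(e)$ $(e\in J)$ cover $X$. For $e\in J$, choose an index $i(e)\in e^{-1}(0)$ with the least radius, and call this radius $r(e)$. Put $C_0=X$. Given $C_n\neq\emptyset$, choose $e_n\in J$ with $r(e_n)$ maximal subject to $S(e_n)\cap C_n\ne\emptyset$, and put
\[
C_{n+1}=C_n\cap\bar S(e_n)\cap S_{i(e_n),\bot}.
\]
Then $r(e_0)\ge\dots\ge r(e_n)$. We claim that
\begin{equation}\label{e:far}
\text{for every $v\in X$ there is $z\in C_{n+1}$ with $\delta(z,v)\ge r(e_n)$.}
\end{equation}
In particular, the construction continues.

To prove the claim, take $x\in S(e_n)\cap C_n$, let $I=\bigcup_{l\le n}e_l^{-1}(0)$, and put $f(u)=\min_{i\in I}(r_i+\delta(u_i,u))$. This function is $1$-Lipschitz, and $f(u)\ge\delta(x,u)$. So there is $z$ with $\delta(z,u)=f(u)$ for $u=v$ and for all $u=u_i$ with $i\in\bigcup_{l\le n}\dom(e_l)$. For these $i$ we have $\delta(z,u_i)\ge\delta(x,u_i)$, and for $i\in I$ we have $\delta(z,u_i)\le r_i$. Hence $z\in C_n\cap\bar S(e_n)$. Since $f\ge r(e_n)$, we also have $z\in S_{i(e_n),\bot}$ and $\delta(z,v)\ge r(e_n)$.

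The $e_n$ are distinct because $S(e_n)\cap C_{n+1}=\emptyset$. They are compatible because $S(e_n)$ meets $\bar S(e_l)$ for $l<n$. By properness, $C_{n+1}\subseteq\cl U_n$ for $U_n=\bigcap_{l\le n}S(e_l)$, so $U_n\ne\emptyset$. Thus $e_0,\dots,e_n$ have a least upper bound $g_n$ in $D$, and $g_n\sse\tilde y$ for all $y\in U_n$. The supremum of the $g_n$ is a limit element, so it is above some code $\tilde v$. Consequently, each neighbourhood of $v$ contains $U_n$ for all large $n$, and $\sup_{z\in C_n}\delta(z,v)\to0$. It follows that $v\in\bigcap_nC_n$ and, by \eqref{e:far}, that $r(e_n)\to0$. But $v\in S(e)$ for some $e\in J$, and maximality gives $r(e_n)\ge r(e)$ for all $n$. This is a contradiction.
\end{exa}

\section{Minimal-limit sets and the dimension of $X$}

It remains to find, for every regular space, a compactification of the same dimension to which Theorem \ref{t:class}(2) applies.

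\begin{lem}\label{l:comp}
Every regular space $X$ has a metrizable compactification $Y$ such that $\dim Y=\dim X$ and $\dim(Y\setminus\cl_YX^{(j)})\le0$ for all $j$.
\end{lem}
\begin{proof}
Let $P=\bigcap_jX^{(j)}$. Each $X^{(j)}\setminus X^{(j+1)}$ is discrete, so $X\setminus P$ is countable. By (D3), take a metrizable compactification $Y_0$ with $\dim Y_0=\dim X$, and let $Q=\cl_{Y_0}P$. As $X\setminus Q$ is countable, $Y_0\setminus Q$ has a base $\{U_n:n\in\N\}$ whose members have closures (in $Y_0$) disjoint from $Q$ and boundaries disjoint from $X$. The characteristic functions $\chi_n$ of the $U_n$ are continuous on $X$. Embed $X$ in $Y_0\times\two^\omega$ by $x\mapsto(x,(\chi_n(x))_n)$, and let $Y$ be its closure.

For $(y,s)\in Y$, we have $s(n)=1$ if $y\in U_n$, and $s(n)=0$ if $y\notin\cl_{Y_0}U_n$. Hence the part of $Y$ over $Q$ is $Q\times\{0^\omega\}=\cl_YP$. On the rest of $Y$, the clopen sets $\{(y,s):s(n)=a\}$ generate the topology, so $\dim(Y\setminus\cl_YP)\le0$. This gives the second assertion. Since $Y\setminus\cl_YP$ is an $F_\sigma$ set, (D1) gives $\dim X\le\dim Y\le\max\{\dim Q,0\}\le\dim X$.
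\end{proof}

\begin{thm}\label{t:main}
Every non-empty separable metrizable space $X$ has a strongly proper dyadic subbase $S$, independent if $X$ has no isolated points, such that the following hold for every enumeration of its pairs.
\begin{enumerate}
\item $D_S=\wh D_S$. In particular, $D_S$ is bounded complete.
\item $M_S$ is a metrizable compactification of $X$ and a retract of $L(D_S)$.
\item $\deg S=\hgt L(D_S)=\ind L(D_S)=\dim M_S=\dim X$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{t:class}(2), the compactification of Lemma \ref{l:comp} is realized by a strongly proper $S$ of degree $\dim X$, independent if $X'=X$. Now apply Lemma \ref{l:rank}(3) and Proposition \ref{p:real}.
\end{proof}

No proper dyadic subbase gives smaller values in (3). Indeed, $\deg S\ge\dim X$ by Lemma \ref{l:dim}, $X$ is a subspace of $M_S$, and $\hgt L(D_S)=\ind L(D_S)\ge\dim X$ by \cite[Proposition 7.3]{TT}.

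\begin{cor}
Every non-empty Polish space $X$ is homeomorphic to the minimal-limit set of a bounded complete subdomain $D$ of $\T^\omega$ with $\ind L(D)=\dim X$ whose limit elements have at most $\dim X$ bottoms. Moreover, a retraction of $L(D)$ onto $X$ gives an admissible domain representation.
\end{cor}
\begin{proof}
Apply Theorem \ref{t:bc} to the subbase of Theorem \ref{t:main}, and note that $\wt X\subseteq L(D)\subseteq L(D_S)\cap\up\wt X$.
\end{proof}

\end{document}
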